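\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Bas}{\mathtt{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\AB}{\mathcal{AB}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\epsilon}
\newcommand{\capm}{{\cap}}
\newcommand{\cupm}{{\cup}}
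\newcommand{\bub}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title[Affine and cyclotomic Frobenius Brauer categories]{Bases for affine and cyclotomic\\ Frobenius Brauer categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Frobenius superalgebra with involution over a commutative ring containing $\frac12$. We prove that the affine Frobenius Brauer category $\AB(A)$ is a flat filtered deformation of the Brauer category of $A[x]$. This settles the basis conjecture of Samchuck-Schnarch. The theorem extends to non-symmetric $A$, and to a periplectic form of $\AB(A)$. The proof follows the Casimir method of Davidson, Kujawa and Muth, with their generic Verma module replaced by a module of formal matrix polynomials that also detects closed diagrams. For symmetric $A$ we then show that each cyclotomic polynomial admits exactly one specialization of the bubbles for which the quotient has the expected basis, and we give that specialization in closed form.
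\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper determines the morphism spaces of the affine Frobenius Brauer categories and of their cyclotomic quotients. The ground ring $\kk$ is a commutative ring in which $2$ is invertible.

Two lines of work lead to these categories. One starts from the Brauer algebra. Nazarov \cite{Na} enlarged it by polynomial generators, and Rui and Song \cite{RS} assembled the resulting algebras into the affine Brauer category and proved a basis theorem for it. This category governs translation functors in types $B$, $C$ and $D$, and it underlies recent categorical actions of iquantum groups \cite{BSW2}. The other line decorates strands by elements of a Frobenius superalgebra $A$. It has produced the affine wreath product algebras \cite{Sav1}, the Frobenius Heisenberg categories \cite{Sav2,BSW1}, and the affine Frobenius webs of Davidson, Kujawa and Muth \cite{DKM}.

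Samchuck-Schnarch \cite{Sam} joined the two by defining an affine Frobenius Brauer category for each symmetric Frobenius superalgebra with a trace-preserving involution. Her paper ends with a conjectural basis for its morphism spaces, extending the theorem of Rui and Song. As far as we know, the conjecture has remained open. She also proposed finding versions of the category, with their actions on Lie superalgebra modules, for non-symmetric $A$ and for periplectic Lie superalgebras.

\subsection{Finite Brauer categories}
A superalgebra $R$ with involution $\star$ has a Brauer category $\cB(R)$ \cite{SS}. Its morphisms are linear combinations of Brauer diagrams whose strands carry \emph{tokens} from $R$. Tokens multiply along a strand, and $r$ becomes $r^\star$ on passing a cup or a cap. A closed strand with token $r$ is called a \emph{bubble} and is written $\bub r$.

\subsection{Affine Brauer categories}
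Let $A$ be a Frobenius superalgebra with Nakayama automorphism $\psi$, and with an involution such that $\tr(a^\star)=\ep\tr(a)$ for a fixed sign $\ep$. The category $\AB(A)$ is obtained from $\cB(A)$ by adjoining an even endomorphism $x$ of the generating object, the \emph{dot}. When a dot passes through a crossing it leaves an error term built from the Casimir element of $A$; see Definition~\ref{D:affine}. The category of \cite{Sam} is the case $\psi=\mathrm{id}$, $\ep=1$. The sign $\ep=-1$ gives the periplectic version.

The basis theorem for affine webs in \cite{DKM} is proved in three steps. The Casimir element makes the dot act on every $\mathfrak{gl}_n(A)$-module. On a generic Verma module this action raises a filtration degree by one. A diagram can then be recovered from the top-degree term of its action. Webs have no closed strands, however, and Brauer diagrams do. On the finite-dimensional natural module of a Lie superalgebra, a bubble with a nilpotent token is the supertrace of a nilpotent operator, so it vanishes. For $A=\kk[\nu]/(\nu^2)$, for instance, no choice of Verma module can prove the conjecture (Remark~\ref{R:obstruction}).

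We keep the three steps and change the module. Ours consists of formal polynomials in the entries of a matrix $y$, in which traces are free variables. The Casimir acts on it by a derivation, to which we add a multiplication operator linear in $y$. The main calculation, Lemma~\ref{L:X}, shows that the sum still satisfies the Casimir relations. The multiplication operator then supplies a top-degree term that records every strand, open or closed.

\subsection{Main results}
Filter $\AB(A)$ by the number of dots. Let $A[x]$ be the skew polynomial superalgebra in which $xa=\psi^{-1}(a)x$ and $x^\star=-\ep x$.

\begin{thmA}
There is an isomorphism of monoidal supercategories $\cB(A[x])\cong\gr\AB(A)$. Every morphism space of $\AB(A)$ is free over $\End(\one)$, with a basis of dotted diagrams that have no closed strands and one basis token on each strand.
\end{thmA}

This is proved in Theorem~\ref{T:main} and Corollary~\ref{C:basis}, which also describe $\End(\one)$. Suppose that $\kk$ is a field, $A$ is symmetric and $\ep=1$. Then $\End(\one)$ is the free supercommutative superalgebra on the bubbles $\bub{ax^k}$, where $k\ge0$ and $a$ runs over a homogeneous basis of the $(-1)^k$-eigenspace of $\star$ on $A/[A,A]$. The diagrams may be drawn in any normal form. This settles the conjecture of \cite{Sam}. The actions on Lie superalgebra modules proposed there are constructed, for all $\psi$ and $\ep$, in Proposition~\ref{P:defining}.

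Now let $A$ be symmetric. A homomorphism $\theta:\End(\one)\to\kk$ is determined by a power series $O_\theta(u)$ with coefficients in the center of $A$, defined in \eqref{E:O}. That definition involves a central element $\kappa$, which is $\frac12\sum_b b^\star b^\vee$ if $\ep=1$ and is $0$ if $\ep=-1$.

\begin{thmB}
Let $f(u)$ be a monic polynomial of degree $\ell\geq1$ whose coefficients are even central elements of $A$. The dotted diagrams with fewer than $\ell$ dots on each strand form bases for the cyclotomic quotient $\AB^f_\theta(A)$ if and only if
\[
O_\theta(u)=\Big((-\ep)^\ell-\frac{\kappa}{u}\Big)\frac{f^\star(-\ep u)}{f(u)}.
\]
Exactly one $\theta$ satisfies this equation.
\end{thmB}

This is Theorem~\ref{T:cyc}. For that $\theta$, the endomorphism algebra of $n$ strands is free of rank $(\ell\cdot\operatorname{rank}A)^n(2n-1)!!$.

\subsection{Related works}
For $A=\kk$ both theorems are known. Theorem~A is then due to Rui and Song \cite{RS}, following \cite{Na,AMR}. The equation in Theorem~B becomes the admissibility condition of Ariki, Mathas and Rui \cite{AMR}; see \cite{RS} for the category and \cite{Go} for the necessity of the condition. Our use of generating functions follows \cite{Na} and Savage--Webster \cite{SW}. The case $A=\Mat_{1|1}(\kk)$, $\ep=-1$ is closely related to the affine VW supercategory (Example~\ref{X:VW}). Bases for that category are given in \cite{B+,CP}, and its cyclotomic quotients are studied in \cite{NS}. Barbier and Schelstraete \cite{BS} apply rewriting theory to categories whose morphism spaces have the same shape as for $A=\kk$, and Shen, Song and Wang \cite{SSW} introduce thick strands for $A=\kk$.

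For oriented strands and symmetric $A$, a basis theorem that includes bubbles was proved by Brundan, Savage and Webster \cite{BSW1} by a categorical comultiplication; see also \cite{MS}. The strategy suggested in \cite{Sam} draws on that work, and we do not use it. The generic Verma module argument of \cite{DKM} has a predecessor in \cite{BCNR}. Formal trace polynomials go back to Procesi \cite{Pr}, and our derivation cuts and reconnects strands in the manner of Van den Bergh's double derivations \cite{VdB}.

\subsection{Further directions}
We treat cyclotomic quotients only for symmetric $A$, and we do not treat characteristic $2$. It would be useful to have the analogue of Theorem~B for a nontrivial Nakayama automorphism. The quantum categories proposed in \cite{Sam} would need a different module.

\section{Frobenius superalgebras with involution}

\subsection{Definitions}
Superalgebras are associative and unital, and formulas are written for homogeneous elements. Our conventions for monoidal supercategories are those of \cite{BE}. An \emph{involution} of a superalgebra is an even linear map $\star$ such that $r^{\star\star}=r$ and $(rr')^\star=(-1)^{\bar r\bar r'}r'^\star r^\star$.

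We fix a superalgebra $A$ with a finite homogeneous $\kk$-basis $\Bas$, and an even linear map $\tr:A\to\kk$ for which $(a,a')\mapsto\tr(aa')$ is a perfect pairing. The dual basis and the Nakayama automorphism are determined by
\[
\tr(b^\vee b')=\delta_{b,b'}\quad(b,b'\in\Bas),\qquad \tr(aa')=(-1)^{\bar a\bar a'}\tr(a'\psi(a)).
\]
We call $A$ \emph{symmetric} if $\psi=\mathrm{id}$. We also fix an involution of $A$ and a sign $\ep\in\{1,-1\}$ with $\tr(a^\star)=\ep\tr(a)$ for all $a$. Sums over $b$ always run over $\Bas$.

\subsection{Examples}\label{S:examples}
A group algebra with $g^\star=g^{-1}$ and its usual trace is symmetric with $\ep=1$. The algebra $\kk[\nu]/(\nu^m)$ is symmetric with $\tr(\nu^k)=\delta_{k,m-1}$. Here $\nu^\star=\nu$ gives $\ep=1$, and $\nu^\star=-\nu$ gives $\ep=(-1)^{m-1}$. For a unit $q$, the purely even algebra $\kk\langle v,w\rangle/(v^2,w^2,vw-qwv)$ with $v^\star=w$ and $\tr$ the coefficient of $vw$ has $\ep=1$ and $\psi(v)=qv$. Finally, $\Mat_{1|1}(\kk)$ with the supertrace is symmetric with $\ep=-1$ for the involution
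\[
e_{00}^\star=e_{11},\qquad e_{10}^\star=e_{10},\qquad e_{01}^\star=-e_{01}.
\]

\subsection{Casimir elements}
The even element $T=\sum_b b\otimes b^\vee$ of $A\otimes A$ does not depend on the choice of basis. Let $T'$ be its image under the signed flip. The first two parts of the next lemma also appear in \cite[\S2.4]{DKM}.

\begin{lemma}\label{L:T}
For all $a\in A$:
\begin{enumerate}
\item $(a\otimes1)T=T(1\otimes a)$ and $(1\otimes a)T=T(\psi(a)\otimes1)$;
\item $T'=(\psi^{-1}\otimes\mathrm{id})(T)$;
\item $(\star\otimes\star)(T)=\ep T'$;
\item $\psi(a)^\star=\psi^{-1}(a^\star)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), expand both sides using $a=\sum_b\tr(b^\vee a)b=\sum_b\tr(ab)b^\vee$. For (2), compute $T$ in the basis $\{b^\vee\}$, whose dual basis is $\{(-1)^{\bar b}\psi^{-1}(b)\}$. For (3), compute it in the basis $\{(b^\vee)^\star\}$, whose dual basis is $\{\ep(-1)^{\bar b}b^\star\}$. For (4), both $\tr(\psi(a)^\star a'^\star)$ and $\tr(\psi^{-1}(a^\star)a'^\star)$ equal $\ep\tr(aa')$.
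\end{proof}

An even element $z$ of a superalgebra containing $A$ is called \emph{twisted} if $za=\psi^{-1}(a)z$ for all $a\in A$. By Lemma~\ref{L:T}(4), an involution extending $\star$ sends twisted elements to twisted elements. We can therefore form two superalgebras with involution:
\begin{itemize}
\item $A[x]$, obtained by freely adjoining a twisted element $x$, with $x^\star=-\ep x$;
\item $D$, obtained by freely adjoining two twisted elements $y$ and $y^\star$.
\end{itemize}
They are graded, with $A$ in degree zero and $x,y,y^\star$ in degree one. Put
\begin{equation}\label{E:xi}
\xi=y-\ep y^\star\in D .
\end{equation}
Then $\xi$ is twisted and $\xi^\star=-\ep\xi$. The homomorphism $\rho:D\to A[x]$ that fixes $A$ and sends $y\mapsto x/2$, $y^\star\mapsto-\ep x/2$ respects the involutions, and $\rho(\xi)=x$.

\section{The finite Brauer category $\cB(R)$}

\subsection{The category $\cB(R)$}
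Let $R$ be any superalgebra with involution. For an endomorphism $F$ of one strand, $F_p$ denotes $F$ placed on the $p$th strand from the left.

\begin{definition}[{\cite[Definition 9.1]{SS}}]
The strict monoidal supercategory $\cB(R)$ is generated by an object $\I$, by even morphisms $s:\I^2\to\I^2$, $\capm:\I^2\to\one$ and $\cupm:\one\to\I^2$, and by tokens $r:\I\to\I$ for $r\in R$. The tokens are required to define a superalgebra homomorphism $R\to\End(\I)$, and the other relations are
\begin{gather*}
s^2=1,\qquad (s\otimes1)(1\otimes s)(s\otimes1)=(1\otimes s)(s\otimes1)(1\otimes s),\\
(\capm\otimes1)(1\otimes\cupm)=1=(1\otimes\capm)(\cupm\otimes1),\qquad \capm s=\capm,\qquad (\capm\otimes1)(1\otimes s)=(1\otimes\capm)(s\otimes1),\\
sr_1=r_2s,\qquad \capm r_1=\capm r_2^\star .
\end{gather*}
\end{definition}

\subsection{Entries and contraction}\label{S:entries}
We use Penrose's abstract index notation. Let $\cC$ be a monoidal supercategory equipped with a monoidal superfunctor from some $\cB(R)$. We do not assume that the crossing is natural in $\cC$.

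For a finite set $J$ of labels, let $\cC[J]$ be $\Hom_\cC(\one,\I^{|J|})$ with the endpoints labeled by $J$. Different orderings of $J$ are identified by composing with permutation diagrams. The tensor product gives an associative \emph{product} $\cC[J]\otimes\cC[K]\to\cC[J\sqcup K]$. A repeated label indicates \emph{contraction}: the two endpoints are joined by a cap. Products and contractions commute with one another. By the interchange law, elements of $\cC[\varnothing]$ are supercentral for the product. So are the elements that come from $\cB(R)$, since they slide across strands.

Bending the inputs of a morphism around its right side gives a bijection
\begin{equation}\label{E:bend}
\Hom_\cC(\I^m,\I^n)\cong\Hom_\cC(\one,\I^{n+m}).
\end{equation}
We call the bent morphism the \emph{entry}. For $F\in\End(\I)$ it is $F[i,j]=(F\otimes1)\cupm$. For $F\in\End(\I^2)$ it is written $F[ik,jl]$, where $i,k$ label the outputs and $j,l$ label the inputs, in left-to-right order. The zigzag relations show that composition becomes matrix multiplication; for example, $(FF')[i,j]=F[i,k]F'[k,j]$. We set
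\[
\bub F=F[i,i],\qquad F^t[i,j]=F[j,i],\qquad F^{t_1}[ik,jl]=F[jk,il],\qquad F^{t_2}[ik,jl]=F[il,jk].
\]
Then $r^t=r^\star$ for a token $r$, and $\capm F_1s=\capm F^t_1$ for all $F\in\End(\I)$.

\subsection{A basis for $\cB(R)$}
Let $C^+(R)$ be the quotient of $R$ by the span of all supercommutators and all differences $r-r^\star$. The following description is standard; compare \cite[\S9]{SS}, where the bubbles are specialized.

\begin{proposition}\label{P:finite}
The space $\Hom_{\cB(R)}(\one,\I^{2n+1})$ is zero, and there is an isomorphism
\[
\Sym(C^+(R))\otimes\bigoplus R^{\otimes n}\xrightarrow{\ \sim\ }\Hom_{\cB(R)}(\one,\I^{2n}).
\]
The direct sum is over the perfect matchings $\{i_1<j_1\},\dots,\{i_n<j_n\}$ of $\{1,\dots,2n\}$, listed so that $i_1<\dots<i_n$. The map sends $r\in C^+(R)$ to $\bub r$, and it sends $r^{(1)}\otimes\dots\otimes r^{(n)}$ to $r^{(1)}[i_1,j_1]\cdots r^{(n)}[i_n,j_n]$.
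\end{proposition}

\begin{proof}
The relations without tokens present the Brauer category \cite{LZ}. The others let tokens slide along strands, so all tokens on a strand can be collected into one. Moving a token around a closed strand, or reversing the strand, shows that $\bub r$ depends only on the class of $r$ in $C^+(R)$. The map is therefore well defined and onto.

For injectivity, regard the left side as spanned by supercommuting products of formal symbols $\bub r$ and $r[i,j]=r^\star[j,i]$. Define contraction by $r[i,k]r'[k,j]=(rr')[i,j]$ and $r[i,i]=\bub r$. Two contractions commute, because $R$ is associative and because the different ways of closing a loop agree in $C^+(R)$. These spaces thus form a monoidal supercategory, with composition given by contraction. It satisfies the relations of $\cB(R)$, and the resulting superfunctor is left inverse to our map.
\end{proof}

In particular, the product in $\cB(R)$ is supercommutative.

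\section{Teleporter morphisms}

\subsection{The morphism $\Omega$}
Acting by tokens on two strands, $T$ becomes an endomorphism of $\I^2$ in $\cB(A)$. This is the \emph{teleporter} of \cite{BSW1,DKM}. Define even morphisms
\[
P=Ts,\qquad Q=P^{t_1},\qquad \Omega=P-Q.
\]
Their entries are given by
\begin{equation}\label{E:PQ}
P[ik,jl]=\sum_b b[i,l]\,b^\vee[k,j],\qquad Q[ik,jl]=\sum_b b[j,l]\,b^\vee[k,i].
\end{equation}
We write $\Omega_{pq}$ for $\Omega$ with its first slot on strand $p$ and its second slot on strand $q$. Thus $\Omega_{21}=s\Omega s$.

\subsection{Teleporter relations}

\begin{lemma}\label{L:Omega}
The following hold in $\cB(A)$.
\begin{enumerate}
\item $\Omega a_1=a_1\Omega$ and $\Omega a_2=\psi^{-1}(a)_2\Omega$ for $a\in A$. The same is true of $P$ and of $Q$.
\item $P^{t_2}=\ep Q$, $\ \Omega^{t_1}=-\Omega$ and $\Omega^{t_2}=-\ep\Omega$.
\item Every $g:\I^m\to\I^n$ satisfies $(g\otimes1)\sum_{p\le m}\Omega_{p,m+1}=\sum_{p\le n}\Omega_{p,n+1}\,(g\otimes1)$.
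\item $[\Omega_{31},\Omega_{32}+\Omega_{12}]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $P$, part (1) restates Lemma~\ref{L:T}(1). Applying $t_1$ gives it for $Q$. By Lemma~\ref{L:T}(3),
\[
P[jl,ik]=\sum_b b^\star[k,j]\,(b^\vee)^\star[i,l]=\ep P[ik,jl].
\]
So $P^{t_1t_2}=\ep P$, which gives (2). It suffices to check (3) when $g$ is a generator tensored with identities. A token commutes with each summand by (1), and a crossing permutes the summands. At a cup or cap, the two summands attached to its legs cancel because $\Omega^{t_1}=-\Omega$. Part (4) is the case $g=\Omega$ of (3), with the strands renumbered.
\end{proof}

\begin{lemma}\label{L:slide}
Let $z$ be a twisted element of $D$. In $\cB(D)$ we have
\[
\Omega_{21}z_2=z_1P-\ep Qz_1^\star,\qquad z_2\Omega_{21}=Pz_1-\ep z_1^\star Q.
\]
\end{lemma}

\begin{proof}
Write $P_{21}=sPs=T's$ and $Q_{21}=sQs$. By Lemma~\ref{L:T}(2), $z_1T=T'z_1$. Hence $P_{21}z_2=z_1P$, and conjugating by $s$ gives $z_2P_{21}=Pz_1$. Now $P_{21}^{t_1}=sP^{t_2}s=\ep Q_{21}$. Applying $t_1$ to the two identities gives $\ep Q_{21}z_2=Qz_1^\star$ and $\ep z_2Q_{21}=z_1^\star Q$. The claim follows by subtraction.
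\end{proof}

Put $\gamma=\sum_b b^\star b^\vee\in A$. Define even endomorphisms of $\I$ in $\cB(A)$ by
\[
\zeta=\gamma-\sum_b b^\star\bub{b^\vee},\qquad c=-\tfrac12\zeta^t,\qquad \eta=\tfrac12(\zeta-\ep\zeta^t).
\]
Contracting the labels $i$ and $k$ in \eqref{E:PQ} shows that $\capm P=\capm\gamma_1$ and $\capm\Omega=\capm\zeta_1$. Since $\capm c_2=\capm c_1^t$, we obtain
\begin{equation}\label{E:c}
\capm(\Omega+c_2+\ep c_1)=\capm\eta_1 .
\end{equation}

\begin{lemma}\label{L:gamma}
The elements $\gamma$, $\zeta$ and $c$ are twisted. If $A$ is symmetric, then $\gamma^\star=\gamma$ and $\eta=\frac{1-\ep}2\gamma$, and $\gamma z=\gamma z^\star$ for every even central $z\in A$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L:Omega}(1) and~\ref{L:T}(4),
\[
\capm(\zeta a)_1=\capm a_1\Omega=\capm a_2^\star\Omega=\capm\Omega\,\psi(a^\star)_2=\capm(\psi^{-1}(a)\zeta)_1 .
\]
So $\zeta$ is twisted, and then so is $c$. The same calculation with $P$ applies to $\gamma$.

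Let $A$ be symmetric, so that $T'=T$. This gives $\gamma^\star=\gamma$. By Lemma~\ref{L:T}(3), the element $w=\sum_b b^\star\bub{b^\vee}$ satisfies $w^t=\ep w$. It therefore cancels in $\eta$. Finally, $\gamma z=\sum_b(zb)^\star b^\vee=z^\star\gamma$ by Lemma~\ref{L:T}(1).
\end{proof}

\section{The affine Frobenius Brauer category $\AB(A)$}

\subsection{The category $\AB(A)$}

\begin{definition}\label{D:affine}
The monoidal supercategory $\AB=\AB(A)$ is obtained from $\cB(A)$ by adjoining an even morphism $x:\I\to\I$, subject to the relations
\begin{equation}\label{E:dot}
xa=\psi^{-1}(a)x\quad(a\in A),\qquad x_2=sx_1s+\Omega,\qquad \capm(x_2+\ep x_1)=\capm\eta_1 .
\end{equation}
\end{definition}

If $A$ is symmetric and $\ep=1$, then $\eta=0$ and the relations read
\[
xa=ax,\qquad x_2s-sx_1=\sum_b b\otimes b^\vee-\sum_b b_2\,\cupm\capm\, b^\vee_1,\qquad \capm x_2=-\capm x_1 .
\]
Up to the choice of sign for the dot, this is the category of \cite{Sam}. For non-symmetric $A$, the term $\eta$ may involve undotted bubbles.

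\begin{example}\label{X:VW}
Take $A=\Mat_{1|1}(\kk)$ as in \S\ref{S:examples}. Then $\gamma=\eta=1$. The summand of $\I$ cut out by $e_{00}$ has an odd cap $\flat=\capm(1\otimes e_{10})$ and an odd cup $\flat^*=(1\otimes e_{01})\cupm$. On two copies of this summand, $\Omega$ restricts to $s+\flat^*\flat$, and \eqref{E:dot} becomes
\[
x_2=sx_1s+s+\flat^*\flat,\qquad \flat x_2=\flat x_1+\flat .
\]
These are the dot relations of the affine VW supercategory \cite{B+}. Tensoring $A$ with a Frobenius superalgebra of sign $1$ gives a Frobenius version of that category.
\end{example}

\subsection{A spanning result}
Filter each morphism space of $\AB$ by the spans of the diagrams with at most $k$ dots. This filtration is compatible with composition, with the tensor product and with \eqref{E:bend}. Write $\gr\AB$ for the associated graded monoidal supercategory.

\begin{proposition}\label{P:span}
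There is a full, degree-preserving monoidal superfunctor $\pi:\cB(A[x])\to\gr\AB$ that fixes the generators of $\cB(A)$ and sends the token $x$ to the class of the dot.
\end{proposition}

\begin{proof}
The morphisms $\Omega$ and $\eta$ have no dots. In $\gr\AB$ the relations \eqref{E:dot} therefore become $xa=\psi^{-1}(a)x$, $sx_1=x_2s$ and $\capm x_1=-\ep\capm x_2$. These are the token relations for $x$, and the token relations for products follow from them. The image of $\pi$ contains every diagram, so $\pi$ is full.
\end{proof}

\section{Casimir operators and representations of $\AB(A)$}

\subsection{The defining representation}
This subsection motivates the next one and is not needed for the basis theorems. Suppose that $\kk$ is a field. Let $V$ be a finite-dimensional left $A$-supermodule with a nondegenerate even supersymmetric bilinear form such that $(av,v')=(-1)^{\bar a\bar v}(v,a^\star v')$. Let $\g$ be the Lie superalgebra of operators on $V$ that supercommute with $A$ and preserve the form. Sending $\I$ to $V$ and $\capm$ to the form defines a monoidal superfunctor from $\cB(A)$ to $\g$-supermodules.

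\begin{proposition}\label{P:defining}
The action of $\cB(A)$ on the category of $\g$-supermodules, with $\I$ acting by $-\otimes V$, extends to $\AB$. The dot acts on $N\otimes V$ by $\Omega+1\otimes c$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Omega}(1),(2), the image of $\Omega$ in $\End_\kk(V)\otimes\End_\kk(V)$ lies in $\g\otimes\End_\kk(V)$. It is $\g$-invariant, because it comes from $\cB(A)$. So it acts on $N\otimes V$ by a $\g$-homomorphism that is natural in $N$. Give $N$ the number $0$ among the tensor factors. On $N\otimes V\otimes V$ we have $x_1=\Omega_{01}+c_1$ and $x_2=\Omega_{02}+\Omega_{12}+c_2$. The first relation in \eqref{E:dot} holds by Lemmas~\ref{L:Omega}(1) and~\ref{L:gamma}, and the second is clear. The third follows from \eqref{E:c} and from $\capm(\Omega_{02}+\ep\Omega_{01})=0$, which is Lemma~\ref{L:Omega}(2).
\end{proof}

For $\psi=\mathrm{id}$ and $\ep=1$, such an action was constructed in \cite{Sam}. For $\ep=-1$, the tensor $\Omega$ plays the role of the fake Casimir element of \cite{B+}.

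\begin{remark}\label{R:obstruction}
The bubble $\bub a$ acts by the supertrace of $a$ on $V$, whatever $N$ is. Take $A=\kk[\nu]/(\nu^2)$ with $\nu^\star=\nu$. Then $\bub\nu$ acts by zero for all $V$ and $N$, although by Corollary~\ref{C:basis} it is a polynomial generator of $\End(\one)$. So these representations are not jointly faithful in general.
\end{remark}

\subsection{The generic module}
We return to an arbitrary $\kk$. Put
\[
\cM[J]=\cB(D)[J],\qquad \cM(n)=\cM[\{1,\dots,n\}]=\Hom_{\cB(D)}(\one,\I^n).
\]
These spaces are graded by degree in $y$ and $y^\star$. They are spanned by contractions of products of entries $a[i,j]$, for $a\in A$, and $y[i,j]$.

An \emph{operator with labels $K$} is a family of linear maps $\cM[J]\to\cM[J\sqcup K]$ that commutes with relabeling and contraction inside $J$. Multiplication by an element of $\cM[K]$ is an example. Operators can be composed, and their labels can be contracted. We regard an operator $Y[k,l]$ with two labels as a matrix $Y$, and we multiply and transpose such matrices as in \S\ref{S:entries}. For instance, $(Y_1Y'_2)[ik,jl]=Y[i,j]Y'[k,l]$ and $(Y'_2Y_1)[ik,jl]=Y'[k,l]Y[i,j]$.

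We call an operator a \emph{derivation} if it satisfies the super Leibniz rule for the product and kills every $a[i,j]$. A derivation is determined by its value on $y[i,j]$.

\begin{lemma}\label{L:partial}
There is an even, degree-preserving derivation $\partial[k,l]$ with
\[
\partial[k,l]\big(y[i,j]\big)=-(\Omega y_1)[ik,jl].
\]
\end{lemma}

\begin{proof}
Define an even linear map $\delta:D\to\End_{\cB(D)}(\I^2)$ by
\[
\delta(dd')=\delta(d)d'_1+d_1\delta(d'),\qquad \delta(A)=0,\qquad \delta(y)=-\Omega y_1,\qquad \delta(y^\star)=y_1^\star\Omega .
\]
This respects the defining relations of $D$, because $\Omega$ commutes with $a_1$. Since $\Omega^{t_1}=-\Omega$, the identity $\delta(d^\star)=\delta(d)^{t_1}$ holds on generators, and hence for all $d$. Now set
\[
\partial[k,l]\big(d[i,j]\big)=\delta(d)[ik,jl],\qquad \partial[k,l]\bub d=\delta(d)[ik,il].
\]
These formulas are compatible with $d[i,j]=d^\star[j,i]$ and $\bub d=\bub{d^\star}$. We also have
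\[
\partial[k,l]\bub{dd'}=\delta(d)[ik,jl]\,d'[j,i]+d[i,j]\,\delta(d')[jk,il],
\]
which is supersymmetric in $d$ and $d'$. By Proposition~\ref{P:finite}, the Leibniz rule thus extends $\partial[k,l]$ to all of $\cM[J]$. It commutes with joining two different strands, by the product rule for $\delta$. It commutes with closing a strand, by its definition on bubbles.
\end{proof}

Recall the element $\xi$ from \eqref{E:xi}. Our Casimir operator is
\[
X[k,l]=\partial[k,l]+\xi[k,l],
\]
where the second summand acts by multiplication. It commutes with multiplication by elements of $\cB(A)[K]$.

\begin{lemma}\label{L:X}
For all $a\in A$, we have the matrix identities
\[
Xa=\psi^{-1}(a)X,\qquad X^t=-\ep X,\qquad [X_1,X_2]=[\Omega,X_1].
\]
\end{lemma}

\begin{proof}
The first two identities hold for $\xi$. For $\partial$ they are equalities of derivations, so it suffices to evaluate them on $y$. There they follow from Lemma~\ref{L:Omega}(1),(2).

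We prove the third identity one degree at a time. In degree two it says $[\xi_1,\xi_2]=0$, which holds because the product in $\cB(D)$ is supercommutative.

In degree zero it says $[\partial_1,\partial_2]=[\Omega_{12},\partial_1]$. The entries of both sides are derivations. Evaluate them on $y$, placed in a third slot, using $\partial_p(y_3)=-\Omega_{3p}y_3$. This gives
\[
[\partial_1,\partial_2](y_3)=[\Omega_{32},\Omega_{31}]\,y_3,\qquad [\Omega_{12},\partial_1](y_3)=[\Omega_{31},\Omega_{12}]\,y_3 .
\]
The two expressions agree by Lemma~\ref{L:Omega}(4).

In degree one, the Leibniz rule reduces the claim to the identity $\partial_1(\xi_2)-\partial_2(\xi_1)=[\Omega,\xi_1]$ in $\End_{\cB(D)}(\I^2)$. By definition,
\[
\partial_2(\xi_1)=\delta(\xi)=-\Omega y_1-\ep y_1^\star\Omega .
\]
Exchanging the slots and applying Lemma~\ref{L:slide} to $z=y$ and to $z=y^\star$, we get
\[
\partial_1(\xi_2)=-\Omega_{21}y_2-\ep y_2^\star\Omega_{21}
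=-y_1P+\ep Qy_1^\star-\ep Py_1^\star+y_1Q=-y_1\Omega-\ep\Omega y_1^\star .
\]
The difference is $[\Omega,y_1]-\ep[\Omega,y_1^\star]=[\Omega,\xi_1]$, as required.
\end{proof}

\subsection{The action on the generic module}
The category $\cB(A)$ acts on the spaces $\cM(n)$ by composition. Let $X_p$ act on $m\in\cM(n)$ through its $p$th label:
\[
(X_pm)[\dots,k,\dots]=X[k,l]\big(m[\dots,l,\dots]\big).
\]

\begin{theorem}\label{T:action}
This action of $\cB(A)$ extends to a superfunctor $H$ from $\AB$ to $\kk$-supermodules, with $H(\I^n)=\cM(n)$ and
\[
H(x_p)=X_p+c_p+\sum_{q<p}\Omega_{qp}.
\]
\end{theorem}

\begin{proof}
As a supercategory, $\AB$ is generated by its monoidal generators tensored with identities. The relations are the defining relations tensored with identities, together with the super interchange law for pairs of generators. We check those that involve a dot.

Consider \eqref{E:dot} at position $p$. The first relation holds for each summand of $H(x_p)$, by Lemmas~\ref{L:X}, \ref{L:gamma} and~\ref{L:Omega}(1). Conjugating $H(x_p)$ by the crossing of strands $p$ and $p+1$ produces every summand of $H(x_{p+1})$ except $\Omega_{p,p+1}$. This is the second relation. The cap on these two strands annihilates $X_{p+1}+\ep X_p$, since $X^t=-\ep X$. For $q<p$ it annihilates $\Omega_{q,p+1}+\ep\Omega_{qp}$, since $\Omega^{t_2}=-\ep\Omega$. The remaining terms of $H(x_{p+1})+\ep H(x_p)$ are those of \eqref{E:c}, which gives the third relation.

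Next let $g$ be a morphism of $\cB(A)$ placed to one side of the dotted strand $p$. It commutes with $X_p$ and $c_p$. If $g$ lies to the right, it commutes with each $\Omega_{qp}$. If it lies to the left, it commutes with their sum by Lemma~\ref{L:Omega}(3).

Finally let $p<r$. The difference $H(x_p)-X_p$ is a morphism of $\cB(A)$ to the left of strand $r$, so it commutes with $H(x_r)$. The operator $X_p$ commutes with $c_r$, and with $\Omega_{qr}$ for $q\neq p$. Hence
\[
[H(x_p),H(x_r)]=[X_p,X_r+\Omega_{pr}],
\]
and this vanishes by Lemma~\ref{L:X}.
\end{proof}

\section{Faithfulness and a basis theorem}

\subsection{The associated graded category}

\begin{theorem}\label{T:main}
The superfunctor $\pi:\cB(A[x])\to\gr\AB$ is an isomorphism.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:span} and \eqref{E:bend}, it suffices to prove that $\pi$ is injective on $\Hom(\one,\I^n)$.

The operator $H(x_p)$ is the sum of the token $\xi_p$, which raises degree by one, and an operator that preserves degree. Let $g:\one\to\I^n$ be a diagram in $\AB$ with $k$ dots, and apply $H(g)$ to the empty diagram $1\in\cM(0)$. The result has no components of degree greater than $k$. Its component of degree $k$ is $g$ with every dot replaced by the token $\xi$. Taking this component therefore defines a linear map
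\[
\sigma:\gr\Hom_{\AB}(\one,\I^n)\longrightarrow\Hom_{\cB(D)}(\one,\I^n).
\]
The homomorphism $\rho$ induces a monoidal superfunctor $\rho_*:\cB(D)\to\cB(A[x])$. Since $\rho(\xi)=x$, the composite $\rho_*\sigma\pi$ fixes every diagram built from $\cB(A)$ and the token $x$. These diagrams span, so $\rho_*\sigma\pi$ is the identity.
\end{proof}

\subsection{A basis for $\AB(A)$}
Put $S=\End_{\AB}(\one)$. This supercommutative superalgebra acts on each morphism space by tensoring on the left.

A \emph{normal family} in $\Hom_{\AB}(\I^m,\I^n)$ is obtained as follows. Take each perfect matching of the $m+n$ endpoints, together with each assignment of a nonnegative integer to every pair. Choose one diagram, without tokens or closed strands, that realizes the matching and has the assigned number of dots on each strand. Mark one point on each of its strands. Then place tokens from $\Bas$ at the marked points in all possible ways.

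Let $C(A)=A/[A,A]$, where $[A,A]$ is the span of the supercommutators. Let $C(A)_k$ be the $(-\ep)^k$-eigenspace of $\star$ on $C(A)$.

\begin{corollary}\label{C:basis}
\leavevmode
\begin{enumerate}
\item Every normal family is an $S$-basis of $\Hom_{\AB}(\I^m,\I^n)$.
\item We have $\gr S\cong\Sym(C^+(A[x]))$. If $\kk$ is a field, then $S$ is the free supercommutative superalgebra on the bubbles $\bub{ax^k}$, for any set of homogeneous elements $ax^k$ whose classes form a basis of $C^+(A[x])$.
\item If $A$ is symmetric, then $ax^k\mapsto\bub{ax^k}$ defines an isomorphism
\[
\Sym\Big(\bigoplus_{k\ge0}C(A)_k\,x^k\Big)\xrightarrow{\ \sim\ }S .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Consider a strand with $k$ dots and a token $b$ in $\gr\AB\cong\cB(A[x])$. Collecting its decorations gives the token $\pm\phi(b)x^k$, where $\phi$ is a composite of $\star$ and powers of $\psi$ that does not depend on $b$. As $\phi$ is invertible, Proposition~\ref{P:finite} shows that the leading terms of a normal family form a basis over $\gr S\cong\Sym(C^+(A[x]))$. Parts (1) and (2) follow by induction on the filtration degree.

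If $A$ is symmetric, tokens commute with dots. So $\bub{ax^k}$ depends only on the class of $a$ in $C(A)$. Since $2$ is invertible, $C^+(A[x])\cong\bigoplus_kC(A)_k\,x^k$. The map in (3) is thus well defined, and its associated graded map is an isomorphism.
\end{proof}

\section{The cyclotomic quotient category $\AB^f_\theta(A)$}

From now on $A$ is symmetric. Let $Z$ be the algebra of even central elements of $A$, and put $\kappa=\frac{1+\ep}4\gamma$. Then $\kappa\in Z$, and by Lemma~\ref{L:gamma},
\begin{equation}\label{E:kappa}
\kappa^\star=\kappa=\ep\kappa,\qquad \kappa z^\star=\kappa z\quad(z\in Z).
\end{equation}
For polynomials and series in an indeterminate $u$, the involution acts on the coefficients.

\subsection{Specializing the bubbles}
Let $\theta:S\to\kk$ be a superalgebra homomorphism; in particular, $\theta$ kills odd elements. Let $\AB_\theta$ be the quotient of $\AB$ by the right tensor ideal generated by all $\beta-\theta(\beta)$ for $\beta\in S$. Its morphism spaces are $\kk\otimes_S\Hom_{\AB}(\I^m,\I^n)$. By Corollary~\ref{C:basis}, normal families are $\kk$-bases of these spaces, and $\End_{\AB_\theta}(\I)=A[x]$. Because $S$ is supercentral for the product, the notation of \S\ref{S:entries} still applies.

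The map $z\mapsto\tr(-\,z)$ identifies $Z$ with the even linear forms on $C(A)$. So there is a $Z$-linear map $\omega:Z[x]\to Z$ determined by
\[
\tr(a\,\omega(F))=\theta(\bub{aF})\qquad(a\in A).
\]
Explicitly, $\omega(F)=\sum_b\theta(\bub{b^\vee F})b$. Set
\begin{equation}\label{E:O}
G(u)=\sum_{k\ge0}x^ku^{-k-1},\qquad \omega(u)=\omega(G(u)),\qquad O_\theta(u)=1+\omega(u)-\frac{\kappa}{u}.
\end{equation}

\begin{lemma}\label{L:curl}
Write $O=O_\theta$. In $\AB_\theta$ we have
\begin{gather}
G(u)^t=-\frac\kappa u\,G(u)-\ep\,O^\star(u)\,G(-\ep u),\label{E:curl}\\
O^\star(u)\,O(-\ep u)=1-\frac{\kappa^2}{u^2}.\label{E:OO}
\end{gather}
\end{lemma}

\begin{proof}
Write $G=G(u)=(u-x)^{-1}$ and $\bar G=(u+\ep x-\eta)^{-1}$. As $x_1$ and $x_2$ commute, \eqref{E:dot} gives
\[
\capm G_2=\capm\bar G_1,\qquad G_2s=sG_1+G_2(T-Qs)G_1 .
\]
Compose the second equation with a cap. We have $\capm\bar G_1T=\capm(\gamma\bar G)_1$. By \eqref{E:PQ} and Lemma~\ref{L:T}(3), we also have $\capm\bar G_1Qs=\ep\,\capm\,\omega(\bar G)^\star_1$. Hence
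\begin{equation}\label{E:precurl}
\bar G^t=\big(1+\gamma\bar G-\ep\,\omega(\bar G)^\star\big)G .
\end{equation}
It follows that $t$ preserves $Z[x]$. From $\bub{aF^t}=\bub{a^\star F}$ we obtain $\omega(F^t)=\ep\,\omega(F)^\star$.

Suppose that $\ep=1$, so that $\bar G=-G(-u)$. Replace $u$ by $-u$ in \eqref{E:precurl}, and use the identity $G(u)-G(-u)=-2uG(u)G(-u)$. The result is \eqref{E:curl}. Applying $\omega$ and using \eqref{E:kappa}, we get
\[
\Big(1+\frac\kappa u\Big)\omega^\star(u)=-O^\star(u)\,\omega(-u).
\]
Substituting $\omega^\star(u)=O^\star(u)-1+\kappa/u$ and $\omega(-u)=O(-u)-1-\kappa/u$ gives \eqref{E:OO}.

Suppose that $\ep=-1$, so that $\kappa=0$ and $\bar G=G(u-\gamma)$. Since $\gamma^\star=\gamma$, we may replace $u$ by $u+\gamma$ in \eqref{E:precurl}. Using $\gamma G(u)G(u+\gamma)=G(u)-G(u+\gamma)$, we find
\[
G(u)^t=G(u)+\omega^\star(u)G(u+\gamma).
\]
Applying $\omega$ gives $-\omega^\star(u)=\omega(u)+\omega^\star(u)\omega(u+\gamma)$. Multiply by $\gamma$ and use Lemma~\ref{L:gamma} to obtain $\gamma\,\omega^\star(u)\,(2+\omega(u+\gamma))=0$. The last factor is invertible, so $\gamma\omega^\star(u)=0$. We may therefore replace $u+\gamma$ by $u$ in both formulas. They then become \eqref{E:curl} and \eqref{E:OO}.
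\end{proof}

\begin{proposition}\label{P:theta}
The map $\theta\mapsto O_\theta$ is a bijection from the superalgebra homomorphisms $S\to\kk$ to the solutions of \eqref{E:OO} in $1+u^{-1}Z[[u^{-1}]]$.
\end{proposition}

\begin{proof}
Write a series in $1+u^{-1}Z[[u^{-1}]]$ as $1-\kappa/u+\sum_{k\geq0}\omega_ku^{-k-1}$, and put $\omega_k^\pm=\omega_k\pm(-\ep)^{k+1}\omega_k^\star$. The coefficient of $u^{-k-1}$ in \eqref{E:OO} expresses $\omega_k^+$ in terms of $\omega_0,\dots,\omega_{k-1}$. So a solution is determined by the sequence $(\omega_k^-)_{k\ge0}$.

Since $\tr(a^\star z)=\ep\tr(az^\star)$, specifying $\omega_k^-$ is the same as specifying the restriction of $\tr(-\,\omega_k)$ to $C(A)_k$. By Corollary~\ref{C:basis}(3), each sequence of such restrictions comes from exactly one $\theta$. For that $\theta$, the series $O_\theta$ is a solution by Lemma~\ref{L:curl}.
\end{proof}

\subsection{Admissibility}
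Fix a monic polynomial $f(u)\in Z[u]$ of degree $\ell\ge1$. Write $(f)$ for the ideal of $A[x]$ generated by the central element $f(x)$.

\begin{definition}
The \emph{cyclotomic quotient} $\AB^f_\theta=\AB^f_\theta(A)$ is the quotient of $\AB_\theta$ by the right tensor ideal generated by $f(x)\in\End(\I)$. We call $\theta$ \emph{admissible} for $f$ if
\begin{equation}\label{E:adm}
O_\theta(u)=\Big((-\ep)^\ell-\frac\kappa u\Big)\frac{f^\star(-\ep u)}{f(u)} .
\end{equation}
\end{definition}

The right side of \eqref{E:adm} lies in $1+u^{-1}Z[[u^{-1}]]$, and it satisfies \eqref{E:OO} by \eqref{E:kappa}. By Proposition~\ref{P:theta}, exactly one $\theta$ is admissible for $f$.

\begin{lemma}\label{L:adm}
The ideal $(f)\subseteq\End_{\AB_\theta}(\I)$ is stable under $t$ if and only if $\theta$ is admissible. In that case $\theta(\bub F)=0$ for all $F\in(f)$.
\end{lemma}

\begin{proof}
Let $g(u)=(f(u)-f(x))/(u-x)$. This is a polynomial in $u$ and $x$, and as a polynomial in $x$ it is monic of degree $\ell-1$. We have
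\[
f(u)G(u)=g(u)+f(x)G(u).
\]
So $x^kf(x)$ is the coefficient of $u^{-k-1}$ in $f(u)G(u)$. Also $(aF)^t=F^ta^\star$ for $a\in A$ and even $F$. Thus $(f)$ is stable under $t$ exactly when $f^\star(u)G(u)^t$ is a polynomial in $u$ modulo $(f)$.

Modulo $(f)$ we have $G(u)\equiv g(u)/f(u)$. By \eqref{E:curl} and \eqref{E:kappa},
\begin{equation}\label{E:test}
-f^\star(u)G(u)^t\equiv\frac\kappa u\,g(u)+\ep\,h(u)\,g(-\ep u),\qquad\text{where }h(u)=\frac{f^\star(u)O_\theta^\star(u)}{f(-\ep u)} .
\end{equation}
Here $h(u)\in(-\ep)^\ell+u^{-1}Z[[u^{-1}]]$. Suppose that \eqref{E:test} is a polynomial in $u$. Then so is its coefficient of $x^{\ell-1}$, which is $\kappa/u+\ep h(u)$. This forces $h(u)=(-\ep)^\ell-\kappa/u$, which is equivalent to \eqref{E:adm}. Conversely, for this $h$ the right side of \eqref{E:test} is the polynomial
\[
\frac\kappa u\big(g(u)-g(-\ep u)\big)+\ep(-\ep)^\ell g(-\ep u).
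\]

Finally, if $\theta$ is admissible, then
\[
f(u)\omega(u)=(-\ep)^\ell f^\star(-\ep u)-f(u)+\frac\kappa u\big(f(u)-f(-\ep u)\big)
\]
is a polynomial. Hence $\omega(x^kf(x))=0$ for all $k\ge0$, which proves the last claim.
\end{proof}

\subsection{A basis for $\AB^f_\theta(A)$}

\begin{theorem}\label{T:cyc}
The following are equivalent.
\begin{enumerate}
\item The homomorphism $\theta$ is admissible for $f$.
\item For all $m$ and $n$, the members of any normal family with fewer than $\ell$ dots on each strand form a $\kk$-basis of $\Hom_{\AB^f_\theta}(\I^m,\I^n)$.
\item The elements $bx^k$, for $b\in\Bas$ and $0\le k<\ell$, are linearly independent in $\End_{\AB^f_\theta}(\I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3). If (3) holds, the kernel of $A[x]\to\End_{\AB_\theta^f}(\I)$ is exactly $(f)$, by division with remainder. This kernel is stable under $t$, because it comes from a right tensor ideal. So (1) follows from Lemma~\ref{L:adm}.

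Assume (1). The bijection \eqref{E:bend} preserves right tensor ideals, so it suffices to treat $U=\Hom_{\AB_\theta}(\one,\I^{2n})$. Let $\mathcal J\subseteq U$ be the kernel of the map to $\AB^f_\theta$. By Corollary~\ref{C:basis}, the products
\begin{equation}\label{E:normal}
F^{(1)}[i_1,j_1]\cdots F^{(n)}[i_n,j_n],\qquad F^{(p)}\in A[x],
\end{equation}
identify $U$ with $\bigoplus A[x]^{\otimes n}$. The matchings here are ordered as in Proposition~\ref{P:finite}. Let $N$ be the span of the products \eqref{E:normal} having some $F^{(p)}\in(f)$. We claim that $\mathcal J=N$.

For morphisms $m,m'$ with source $\one$, the product $m\otimes F[i,j]\otimes m'$ is a composite of $m'$, then $F[i,j]\otimes1$, then $m\otimes1$. In this composite $F$ lies on the leftmost strand. Hence $N\subseteq\mathcal J$.

For the other inclusion, call a contraction of a product of entries a \emph{marked word} if one factor has the form $f(x)[i,j]$ and each other factor has the form $x[i,j]$ or $a[i,j]$. Let $\mathcal J_r\subseteq U$ be the span of the marked words with at most $r$ factors $x[i,j]$, and put $\mathcal J_{-1}=0$. By \eqref{E:dot}, every morphism of $\AB$ is a linear combination of composites of morphisms of $\cB(A)$ and dots on the leftmost strand. Therefore $\mathcal J\subseteq\bigcup_r\mathcal J_r$.

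Any $F\in\End(\I)$ on the first strand commutes with $x_2=sx_1s+\Omega$. In entries, this says
\[
F[i,j]\,x[k,l]-x[k,l]\,F[i,j]=(\Omega F_1-F_1\Omega)[ik,jl].
\]
The right side is a sum of contractions of one entry of $F$ with entries of tokens. Apply this with $F=x$ and with $F=f(x)$, and recall that entries of tokens are supercentral. We see that, modulo $\mathcal J_{r-1}$, the factors of a marked word in $\mathcal J_r$ may be permuted at the cost of a sign. By \eqref{E:curl} we have $x^t\in-\ep x+A$. So we may also replace a factor $x[i,j]$ by $-\ep x[j,i]$ modulo $\mathcal J_{r-1}$.

The contractions group the factors of a marked word into open and closed strands. Orient the strand containing $f(x)$ in the direction of that factor. Orient every other open strand from its smaller endpoint to its larger one, and orient the other closed strands arbitrarily. Modulo $\mathcal J_{r-1}$, we may list the factors strand by strand, following the orientations, with the open strands ordered by their smaller endpoints. Each open strand then becomes an entry $F[i,j]$, and each closed strand becomes a scalar $\theta(\bub F)$, for some $F\in A[x]$. On the strand containing $f(x)$ we have $F\in(f)$.

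If that strand is closed, its scalar is zero by Lemma~\ref{L:adm}. If it is open and $i<j$, the product lies in $N$. If it is open and $i>j$, write $F[i,j]=F^t[j,i]$. Then $F^t\in(f)$ by Lemma~\ref{L:adm}, and again the product lies in $N$. Thus $\mathcal J_r\subseteq N+\mathcal J_{r-1}$, and the claim follows by induction on $r$.

The elements $bx^k$ for $k<\ell$, together with the elements $bx^kf(x)$ for $k\ge0$, form a basis of $A[x]$. So $N$ has a basis whose leading terms form a basis for the part of $\gr U$ with at least $\ell$ dots on some strand. The diagrams in (2) have leading terms forming a basis for the complementary part. Together the two sets form a basis of $U$, and (2) follows.
\end{proof}

\end{document}
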